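\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diiv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\exc}{exc}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\begin{document}
\title{Harmonic coordinates beyond the Cordes condition: sharp regularity and convergence rates for scalar equations and elasticity.}
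\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scalar elliptic equations and linear elasticity with $L^\infty$ coefficients of contrast $\Lambda$. Upscaling by harmonic coordinates leads to divergence-free coefficients, and Berlyand and Owhadi conjectured that these always satisfy $H^2$ estimates. We show that the conjecture fails for scalar equations in every dimension $d\ge3$, even when the Cordes parameter exceeds its critical value by an arbitrarily small amount. It fails for elasticity in every dimension $d\geq2$. In its place we prove $H^{1+s}$ estimates with $s=c\Lambda^{-1/2}$ and no Cordes condition, and we show that the order $\Lambda^{-1/2}$ is optimal in all these cases. For scalar equations with $d\ge3$, the worst-case error of piecewise polynomial approximation on $N$ cells is $N^{-\Theta(\Lambda^{-1/2})}$, and adaptive or anisotropic meshes do not improve this order. For coefficients that are not divergence-free, we prove that $d$ harmonic coordinates, or $d(d+1)/2$ harmonic displacements, generate a conforming Galerkin method with an algebraic rate whenever their energy density satisfies an $A_\infty$ condition.
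\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the regularity and the coarse approximation of solutions of divergence form problems with rough coefficients. Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded domain which is convex or of class $C^2$, and $f$ is square integrable. The {\it scalar problem} is
\begin{equation}\label{scalar}
-\diiv(a\nabla u)=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
and the {\it elasticity problem} is
\begin{equation}\label{elast}
-\diiv(\CC:\ve(u))=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\ve(u)$ is the symmetrized gradient. The coefficients are only measurable. They have the symmetries $a_{ij}=a_{ji}$ and $\CC_{ijkl}=\CC_{jikl}=\CC_{klij}$, and we normalize them so that
\begin{equation}\label{ell}
|\xi|^2\le \xi\cdot a\xi\le\Lambda|\xi|^2,\qquad |\eta|^2\le \eta:\CC:\eta\le\Lambda|\eta|^2
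\end{equation}
for vectors $\xi$ and symmetric matrices $\eta$. We call $\Lambda$ the contrast and write $L$ for either operator.

Polynomial finite elements may converge arbitrarily slowly for such problems \cite{BaO}. Periodic homogenization suggests a remedy: solve a fixed number of cell problems once, and reuse them for every right hand side. Without periodicity the natural cell problems are the harmonic coordinates, that is, the solutions of $LF_i=0$ with $F_i=x_i$ on $\partial\Omega$. They were used by Babu\v{s}ka, Caloz and Osborn \cite{BCO} for essentially one-dimensional media, and by Owhadi and Zhang \cite{OZ} for general ones. When $F$ is a bi-Lipschitz change of variables, it turns $a$ into a matrix which is {\it divergence-free}. For matrices and for tensors this means, in the sense of distributions,
\[
\textstyle\sum_j\partial_ja_{ij}=0,\qquad \sum_j\partial_j\CC_{ijkl}=0 .
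\]
The operator can then also be written in non-divergence form. In a convex domain, scalar solutions therefore belong to $H^2$ under the Cordes condition \cite{MPS}
\begin{equation}\label{cordes}
\beta_a:=\operatorname*{ess\,sup}_\Omega\Big(d-\frac{(\tr a)^2}{\tr(a^2)}\Big)<1 .
\end{equation}

Berlyand and Owhadi \cite{BO} arrived at divergence-free coefficients through the flux norm. Their approach includes elasticity, where there is no change of variables and harmonic displacements take the place of $F$. Their estimates for a fixed number of cell problems rest on the inequalities
\begin{align}
\|u\|_{L^2}&\le C\|\Delta^{-1}Lu\|_{L^2} &&\text{for } u\in H^1_0(\Omega),\label{I}\\
\|\Delta u\|_{L^2}&\le C\|Lu\|_{L^2} &&\text{for } u\in H^2(\Omega)\cap H^1_0(\Omega),\label{II}
\end{align}
which they established for divergence-free coefficients under conditions of Cordes type. They conjectured \cite[Section 4]{BO} that these conditions can be dropped. For scalar equations in the plane, \eqref{cordes} is automatic. To our knowledge the other cases of the conjecture have remained open. We settle them, and we determine how much regularity is really gained.

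In section \ref{secfrac} we prove fractional versions of \eqref{I} and \eqref{II} for all divergence-free coefficients, scalar or tensorial. They give $u\in H^{1+s}$ with $s=c\Lambda^{-1/2}$.

In section \ref{secgen} we drop the divergence-free assumption. We show that harmonic coordinates and harmonic displacements yield a conforming method with an algebraic rate, under a non-degeneracy assumption which involves neither a Cordes condition nor the injectivity of $F$.

In section \ref{seccordes} we disprove the scalar conjecture for $d\ge3$. The constant $1$ in \eqref{cordes} cannot be increased at all.

In section \ref{secsharp}, which contains the main constructions, we show that the order $\Lambda^{-1/2}$ is optimal, for scalar equations when $d\ge3$ and for elasticity when $d\ge2$. In particular the tensorial conjecture is already false in the plane. Section \ref{secmesh} deduces a lower bound for finite elements on arbitrary meshes. Related works, and the origin of the ideas we borrow, are discussed in section \ref{secrel}.

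We write $\E(u,v)$ for the bilinear form of $L$, and $\E(u;U)$ for the energy of $u$ in a set $U$. Constants $c,C$ may change from line to line.

\section{Fractional inequalities for divergence-free coefficients}\label{secfrac}

Let $\psi_k$ and $\lambda_k$ be the orthonormal eigenfunctions and the eigenvalues of the Dirichlet Laplacian, acting componentwise in the case of elasticity. Set
\[
\|u\|_\sigma^2:=\sum_k\lambda_k^\sigma|\langle u,\psi_k\rangle|^2 .
\]
Thus $\|u\|_1=\|\nabla u\|_{L^2}$ on $H^1_0$. For our domains, $\|u\|_2$ is finite exactly when $u\in H^2\cap H^1_0$, and then $\|u\|_{H^2}\le C\|\Delta u\|_{L^2}=C\|u\|_2$ \cite{Gri}. By interpolation, $\|u\|_{H^{1+s}}\le C\|u\|_{1+s}$ for $0\le s\le1$.

\begin{Theorem}\label{thmfrac}
There is $c_\Omega\in(0,1)$ with the following property. If the coefficient of \eqref{scalar} or \eqref{elast} is divergence-free and $0\le s\le c_\Omega\Lambda^{-1/2}$, then for all $u\in H^1_0(\Omega)$
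\begin{equation}\label{frac}
\|u\|_{1+s}\le4\|Lu\|_{-1+s},\qquad \|u\|_{1-s}\le4\|Lu\|_{-1-s}.
\end{equation}
\end{Theorem}

\begin{Remark}\label{remdual}
Up to the constant, \eqref{I} is the second inequality with $s=1$. It implies $H^2$ regularity, and hence \eqref{II}. Indeed, if \eqref{I} holds and $Lu=f\in L^2$, then $|(u,g)|=|(f,L^{-1}g)|\le C\|f\|_{L^2}\|g\|_{-2}$ for all $g\in L^2$, so that $\|u\|_2\le C\|f\|_{L^2}$.
\end{Remark}

\begin{proof}
For $u\in H^2$ we have $Lu=-a:\nabla^2u$, respectively $(Lu)_i=-\sum_{jkl}\CC_{ijkl}\partial_j\partial_lu_k$. Hence there is $M=C_\Omega\Lambda\geq 1$ such that
\begin{equation}\label{Mbound}
|\E(u,v)|\le M\|u\|_2\|v\|_0\qquad(u\in H^2\cap H^1_0,\ v\in H^1_0).
\end{equation}
This remains true when $\E$ is extended bilinearly to complex functions. Also $\E(u,u)\ge\frac12\|u\|_1^2$ for real $u$, by Korn's inequality in the tensorial case.

Let $D=(-\Delta)^{1/2}$, let $w$ be a real finite combination of eigenfunctions, and put
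\[
q(z):=\E(D^{-z}w,D^zw).
\]
This is a finite sum of exponentials. It is even, because $\E$ is symmetric. By \eqref{Mbound}, $|q|\le M\|w\|_1^2$ on the line $\operatorname{Re}z=1$, and so also on $\operatorname{Re}z=-1$. The three lines theorem extends this bound to the strip between them. Since $q-q(0)$ vanishes to second order at $0$, the Schwarz lemma gives $|q(s)-q(0)|\le2Ms^2\|w\|_1^2$ for $0\le s\le1$. Therefore
\[
q(s)\ge\tfrac14\|w\|_1^2\qquad\text{if } s^2\le1/(8M).
\]

Let $u_n$ be the Galerkin approximation of $u$ in the span of the first $n$ eigenfunctions, and take $w=D^su_n$. Then
\[
\tfrac14\|u_n\|_{1+s}^2\le\E(u_n,D^{2s}u_n)=\langle Lu,D^{2s}u_n\rangle\le\|Lu\|_{-1+s}\|u_n\|_{1+s}.
\]
As $u_n\to u$ in $H^1_0$, the first inequality follows. The second is its dual: for $g\in L^2$ we have $|(u,g)|=|\langle Lu,L^{-1}g\rangle|\le4\|Lu\|_{-1-s}\|g\|_{-1+s}$.
\end{proof}

\begin{Corollary}\label{corfem}
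Let the coefficient be divergence-free and $s=c_\Omega\Lambda^{-1/2}$. Let $V_h\subset H^1_0(\Omega)$ be a finite dimensional space such that $\inf_{v\in V_h}\|w-v\|_1\le C_0h\|w\|_2$ for all $w\in H^2\cap H^1_0$. Then the Galerkin solution $u_h\in V_h$ satisfies
\[
\|\nabla(u-u_h)\|_{L^2}\le C\sqrt\Lambda\,h^s\|f\|_{L^2},
\]
where $C$ depends only on $\Omega$ and $C_0$.
\end{Corollary}

\begin{proof}
Let $w$ be the part of $u$ with $\lambda_k\le h^{-2}$. Then $\|u-w\|_1\le h^s\|u\|_{1+s}$ and $h\|w\|_2\le h^s\|u\|_{1+s}$. We conclude by \eqref{frac} and the optimality of $u_h$ in the energy norm.
\end{proof}

\section{Application to general coefficients with minimal pre-computation}\label{secgen}

In this section the coefficient need not be divergence-free. To treat both problems at once, we write $a$ for either coefficient and set $\ve(u)=\nabla u$ in the scalar case. Let $\mathbb L$ be the space in which $\ve(u)$ takes its values, namely $\R^d$ or the symmetric matrices. Let $\mathcal R$ be the space of constants or of infinitesimal rigid motions.

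For $l\in\mathbb L$, let $F^l$ solve $LF^l=0$ with boundary values $l\cdot x$, respectively $lx$. This requires $d$, respectively $d(d+1)/2$, pre-computations. Define linear maps on $\mathbb L$ by
\[
\FF(x)l:=\ve(F^l)(x),\qquad G(x):=\FF(x)^Ta(x)\FF(x).
\]
All cubes are parallel to the axes. A cube $Q$ is {\it interior} if its concentric double lies in $\Omega$. Every subcube of an interior cube is interior.

\begin{Definition}\label{defnd}
The family $F$ is $K$-non-degenerate if $G$ is invertible almost everywhere and, for every interior cube $Q$, the average $G_Q$ of $G$ over $Q$ satisfies
\[
\frac1{|Q|}\int_Q\log^+\big|G_Q^{1/2}G(x)^{-1}G_Q^{1/2}\big|\,dx\le K .
\]
\end{Definition}

This is a matrix $A_\infty$ condition in the spirit of \cite{Vol}. It holds whenever $\FF$ and $\FF^{-1}$ are bounded. For divergence-free coefficients $F^l$ is linear and $G=a$, so it holds with $K=\log\Lambda$.

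Let $\varphi_i$ be the multilinear nodal basis functions of the grid $h\Z^d$, with supporting cubes $Q_i$. Define
\[
V_h^F:=\operatorname{span}\{\varphi_i(F^l+\rho)\;:\;Q_i\text{ interior},\ l\in\mathbb L,\ \rho\in\mathcal R\}\subset H^1_0(\Omega).
\]
This partition of unity space \cite{MB} is spanned by $O(h^{-d})$ functions with supports of diameter $O(h)$.

\begin{Theorem}\label{thmgen}
If $F$ is $K$-non-degenerate, then there are $s>0$ and $C$, depending only on $\Omega$, $\Lambda$ and $K$, such that the solution $u$ of \eqref{scalar} or \eqref{elast} and its Galerkin approximation $u_h\in V_h^F$ satisfy
\[
\|\nabla(u-u_h)\|_{L^2}\le Ch^s\|f\|_{L^2}\qquad(0<h\le1).
\]
\end{Theorem}

The proof requires a lemma. For a cube $Q$, give $L^2(Q;\mathbb L)$ the norm $\|\zeta\|_a^2=\int_Q\zeta\cdot a\zeta$. Let $P_m$ be the orthogonal projection onto the fields $\FF\psi$ with $\psi$ constant on each of the $2^{md}$ dyadic subcubes of generation $m$.

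\begin{Lemma}\label{lemehr}
For each $\eta>0$ there is $m=m(d,\Lambda,K,\eta)\ge1$ such that, for every interior cube $Q$ of side $h$ and every $w\in H^1(Q)$,
\[
h^{-2}\min_{\rho\in\mathcal R}\|w-\rho\|_{L^2(Q)}^2\le\eta\,\E(w;Q)+m\|P_m\ve(w)\|_a^2 .
\]
\end{Lemma}

\begin{proof}
We may rescale $Q$ to the unit cube and change the variable $l$ linearly so that $G_Q=I$. If the lemma fails, there are $a_m$, $F_m$ and $w_m\perp\mathcal R$ with
\[
\|w_m\|_{L^2}=1,\qquad \|\ve(w_m)\|_{a_m}^2\le1/\eta,\qquad\|P_m\ve(w_m)\|_{a_m}\to0 .
\]
By Korn's inequality we may assume that $w_m$, and each $F^l_m$ modulo $\mathcal R$, converge weakly in $H^1(Q)$. The limit $w$ satisfies $\|w\|_{L^2}=1$ and $w\perp\mathcal R$. We may also assume that $\FF_m\rightharpoonup\FF$ and $\Sigma_m:=a_m\FF_m\rightharpoonup\Sigma$ in $L^2$. Each field $\Sigma_ml$ is divergence-free. Integration by parts and Rellich's theorem (the div-curl lemma \cite{Mur}) therefore give
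\[
G_m\to\FF^T\Sigma,\qquad\Sigma_m^T\ve(w_m)\to\Sigma^T\ve(w)\qquad\text{in the sense of distributions.}
\]
Let $\psi\in C_c^\infty(Q;\mathbb L)$, and let $\psi_m$ be its piecewise average of generation $m$. Then
\[
\Big|\int_Q\Sigma_m\psi\cdot\ve(w_m)\Big|\le C\|\psi\|_\infty\|P_m\ve(w_m)\|_{a_m}+C\|\psi-\psi_m\|_\infty\to0 .
\]
Thus $\Sigma^T\ve(w)=0$ almost everywhere.

It remains to show that $\Sigma$ is invertible almost everywhere, for then $w\in\mathcal R$, a contradiction. For $t>1$, the set where $|G_m^{-1}|>t$ has measure at most $K/\log t$. Hence, if $|\psi|\le1$,
\[
\int_Q\FF\psi\cdot\Sigma\psi=\lim_m\int_Q\psi\cdot G_m\psi\ge\frac1t\Big(\int_Q|\psi|^2-\frac K{\log t}\Big).
\]
By dominated convergence, the inequality between the outer terms extends to all measurable $\psi$ with $|\psi|\le1$. Take for $\psi$ a unit null vector of $\Sigma$ where $\Sigma$ is singular, and $\psi=0$ elsewhere. The singular set then has measure at most $K/\log t$ for every $t>1$.
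\end{proof}

\begin{proof}[Proof of theorem \ref{thmgen}]
Normalize $\|f\|_{L^2}=1$. We use Meyers' estimate: in a bounded Lipschitz domain, $\|\nabla u\|_{L^p}\le C\|f\|_{L^2}$, with $p>2$ and $C$ depending only on the domain and on $\Lambda$. See \cite{Mey,Gro} for \eqref{scalar} and \cite{HMW} for \eqref{elast}. With $\gamma=1-2/p$ it gives
\begin{equation}\label{layer}
\int_{\{\dist(x,\partial\Omega)<t\}}|\nabla u|^2\le Ct^\gamma .
\end{equation}
Define $\exc(Q)=\min_l\E(u-F^l;Q)$ if $Q$ is interior, and $\exc(Q)=\E(u;Q\cap\Omega)$ otherwise. Let $\exc_m(Q)$ be the sum of $\exc(Q')$ over the subcubes $Q'$ of generation $m$. Then $\exc_m(Q)\le\exc(Q)$. If $Q_h(y)$ denotes the cube of side $h$ and center $y$, the quantity
\[
X(h):=h^{-d}\int_{\R^d}\exc(Q_h(y))\,dy
\]
therefore satisfies $X(h/2)\le X(h)\le C$.

Let $Q$ be an interior cube of side $h$, and let $w=u-F^l$ with the minimizing $l$. Then $\|P_m\ve(w)\|_a^2=\exc(Q)-\exc_m(Q)$. Since $L(w-\rho)=f$ for $\rho\in\mathcal R$, Caccioppoli's inequality and lemma \ref{lemehr} give
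\[
\exc(\tfrac12Q)\le C_1\eta\exc(Q)+C_1m\big(\exc(Q)-\exc_m(Q)\big)+C_1h^2\|f\|^2_{L^2(Q)},
\]
with $C_1=C_1(d,\Lambda)$. If $Q$ is not interior, we use $\exc(\frac12Q)\le\E(u;Q\cap\Omega)$ and \eqref{layer}. Integrating over the center of $Q$, we obtain
\[
2^{-d}X(h/2)\le C_1\eta X(h)+C_1m\big(X(h)-X(2^{-m}h)\big)+Ch^\gamma .
\]
Choose $\eta=2^{-d-1}/C_1$ and put $J=2^dC_1m$. Since $X(2^{-m}h)\le X(h/2)$,
\[
X(2^{-m}h)\le\frac{J+1/2}{J+1}X(h)+Ch^\gamma .
\]
Iteration yields $X(h)\le Ch^{2s}$ for some $s\in(0,\gamma/2]$.

If $Q_i$ is interior, Korn's and Poincar\'e's inequalities provide $v_i=F^{l_i}+\rho_i$ such that $\|\nabla(\varphi_i(u-v_i))\|_{L^2}^2\le C\exc(Q_i)$. Moreover $\exc(Q_i)\le\exc(Q_{4h}(y))$ for all $y\in Q_i$, so these terms add up to at most $CX(4h)$. For the other nodes put $v_i=0$. By Poincar\'e's inequality at the boundary and \eqref{layer}, their contributions add up to at most $Ch^\gamma$. The supports have bounded overlap, so $v=\sum_i\varphi_iv_i\in V_h^F$ satisfies $\|\nabla(u-v)\|_{L^2}\le Ch^s$. The optimality of $u_h$ completes the proof.
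\end{proof}

\begin{Remark}
If $\FF$ and $\FF^{-1}$ are bounded, the estimate $X(h)\le Ch^{2s}$ says that $\FF^{-1}\ve(u)$ is within $O(h^s)$ of its local averages, in $L^2_{loc}$. This proves a fractional form of the smoothing observed numerically for elasticity in \cite[Figure 1]{BO}.
\end{Remark}

\section{Optimality of the Cordes condition}\label{seccordes}

\begin{Theorem}\label{thmcordes}
Let $d\ge3$, $0<\epsilon\le1$ and $1<p<\infty$. There is a symmetric, bounded, uniformly elliptic and divergence-free matrix $a$, smooth except at one point, such that $\beta_a\le1+\epsilon$ and
\[
\sup_{w\in C_c^\infty(\Omega)\setminus\{0\}}\frac{\|\nabla^2w\|_{L^p}}{\|a:\nabla^2w\|_{L^p}}=\infty .
\]
For $p=2$, both \eqref{I} and \eqref{II} fail, and the contrast can be taken to be $O(1/\epsilon)$.
\end{Theorem}

Since $\beta_a$ is unchanged when $a$ is multiplied by a constant, we ignore the normalization \eqref{ell} here. Let $|\cdot|$ be the Frobenius norm. For a small $\mu>0$, let $\mathcal A$ be the open convex set of symmetric matrices with $A>\frac\mu4I$ and $|A-I|^2<1+\epsilon$. The identity $d-(\tr A)^2/|A|^2=\min_{\lambda\in\R}|I-\lambda A|^2$ shows that $\beta_a\le1+\epsilon$ whenever $a$ takes its values in $\mathcal A$.

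\begin{Lemma}\label{lemsplit}
Let $0<\theta\le\frac14$. Let $A,A'\in\mathcal A$ and $M,M'$ be diagonal matrices such that, for some index $i$,
\[
A_{ii}=A'_{ii},\quad M'-M\in\R\,e_i\otimes e_i,\quad A:M=A':M'=0,\quad A-2\theta(A'-A)\in\mathcal A .
\]
For every bounded open set $U$, there are a symmetric divergence-free matrix $b\in C_c^\infty(U)$ and a function $w\in C_c^\infty(U)$ such that
\begin{itemize}
\item $A+b\in\mathcal A$ and $|(A+b):(M+\nabla^2w)|\le1$ everywhere;
\item $(A+b,M+\nabla^2w)=(A',M')$ on an open subset of $U$ of measure at least $\theta|U|/2$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $B=A'-A$ and $M'-M=\nu\,e_i\otimes e_i$, so that $Be_i=0$. Choose a smooth $1$-periodic function $H$ with $-2\theta\le H''\le1$, and $H''=1$ on an interval of length $\theta$. Choose $\chi\in C_c^\infty(U;[0,1])$ equal to $1$ on an open set of measure at least $\frac34|U|$. Put $\varphi=n^{-2}\chi H(nx_i)$, $w=\nu\varphi$ and
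\[
b=(\partial_i^2\varphi)B-(B\nabla\partial_i\varphi)\otimes e_i-e_i\otimes(B\nabla\partial_i\varphi)+(B:\nabla^2\varphi)\,e_i\otimes e_i .
\]
Differentiation gives $\diiv b=0$. With $\lambda=\chi H''(nx_i)\in[-2\theta,1]$, we have
\[
b=\lambda B+O(1/n),\qquad\nabla^2w=\lambda(M'-M)+O(1/n),
\]
and the errors vanish in the interior of $\{\chi=1\}$. The matrices $A+\lambda B$ form a compact subset of $\mathcal A$. The function $\lambda\mapsto(A+\lambda B):(M+\lambda(M'-M))$ is affine because $B_{ii}=0$. It vanishes at $0$ and at $1$, hence identically. Both conclusions follow for large $n$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmcordes}]
We display only the first three diagonal entries. The others are $1$ for the coefficients and $0$ for the Hessians. Put $t=\sqrt\epsilon/2$ and consider the cycle
\[
I\ \longrightarrow\ \diag(\mu,1,1)\ \longrightarrow\ \diag(\mu,1+t,1)\ \longrightarrow\ I,
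\]
with $(i,\theta)=(2,\frac14)$, $(1,\frac14)$ and $(3,\frac\mu4)$ in turn. The three matrices $A-2\theta(A'-A)$ are
\[
\diag\big(\tfrac{3-\mu}2,1,1\big),\quad\diag\big(\mu,1-\tfrac t2,1\big),\quad\diag\big(\tfrac{\mu+\mu^2}2,1+t+\tfrac{\mu t}2,1\big).
\]
They belong to $\mathcal A$, as do the matrices of the cycle.

Start from $M=\diag(m_1,-m_1-m_3,m_3)$. At each step the $i$-th entry of $M$ is updated so that $A':M'=0$. This gives successively
\[
m_2'=-\mu m_1-m_3,\qquad m_1'=(1+t)m_1+\tfrac t\mu m_3,\qquad m_3'=-m_1'-m_2' .
\]
The map $(m_1,m_3)\mapsto(m_1',m_3')$ has determinant $1$ and trace $2+t-t/\mu$. For $\mu\le t/8$ it therefore has a real eigenvalue $\varrho$ with $|\varrho|\ge t/(2\mu)$. Let $M_0$ be the corresponding trace-free diagonal matrix, with $|M_0|=1$. Fix $\mu$ so small that $\mu(t/2\mu)^p>512$. For $p=2$ a small constant multiple of $\epsilon$ suffices.

Take disjoint balls $U_N\Subset\Omega$ shrinking to an interior point. In $U_N$, start from $(I,M_0)$ and apply lemma \ref{lemsplit} along $N$ cycles, each time inside the open set produced by the previous step. Since the previous state is exact on that set, the errors do not accumulate. We obtain $b_N,w_N\in C_c^\infty(U_N)$ such that $I+b_N\in\mathcal A$, $\diiv b_N=0$ and $|(I+b_N):\nabla^2w_N|\le C$, with $C$ independent of $N$. Moreover $\nabla^2w_N=(\varrho^N-1)M_0$ on a set of measure at least $(\mu/512)^N|U_N|$. For $a=I+\sum_Nb_N$ we conclude that
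\[
\frac{\|\nabla^2w_N\|_{L^p}^p}{\|a:\nabla^2w_N\|_{L^p}^p}\ge c\Big(\frac{\mu|\varrho|^p}{512}\Big)^N\to\infty .
\]
For $p=2$ this contradicts \eqref{II}, and hence \eqref{I} by remark \ref{remdual}.
\end{proof}

\section{Optimality of the fractional exponent}\label{secsharp}

The previous construction gives no control of the length scales of its oscillations, so it does not limit the exponent in theorem \ref{thmfrac}. We now use a different mechanism.

\begin{Theorem}\label{thmsharp}
Consider \eqref{scalar} with $d\ge3$, or \eqref{elast} with $d\ge2$. There are constants $C_d$ and $\Lambda_d$ with the following property. For every $\Lambda\ge\Lambda_d$ there are a divergence-free coefficient satisfying \eqref{ell} and a right hand side $f\in L^2$ such that
\[
\nabla u\notin L^{p}(\Omega)\ \text{ for } p\ge2+C_d\Lambda^{-1/2},\qquad u\notin H^{1+s}(\Omega)\ \text{ for } s\ge C_d\Lambda^{-1/2}.
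\]
\end{Theorem}

We make three reductions.

First, the second assertion follows from the first by the Sobolev embedding, after increasing $C_d$.

Second, it is enough to construct a coefficient on $\R^d$ and a singular local solution $w\in H^1$ of $Lw=0$. Indeed, for a smooth cut-off $\chi$, the divergence-free condition gives
\[
L(\chi w)=-2a\nabla\chi\cdot\nabla w-w\,a:\nabla^2\chi\in L^2 .
\]
In the tensorial case, $L(\chi w)_i=-\sum_{jkl}\CC_{ijkl}(\partial_j\chi\,\partial_lw_k+\partial_l\chi\,\partial_jw_k+w_k\partial_j\partial_l\chi)\in L^2$. We take $u=\chi w$, translated and dilated so that its support lies in $\Omega$.

Third, our coefficients will be the identity plus $\kappa$ times a fixed bounded, nonnegative, divergence-free field. We choose $\kappa$ comparable to $\Lambda$ so that \eqref{ell} holds. Higher dimensions are obtained by extending this field by zero entries and letting the field and $w$ be independent of the new variables. The new components of $w$ are zero in the tensorial case. Thus it suffices to treat $d=3$ for \eqref{scalar} and $d=2$ for \eqref{elast}. Constants in the rest of this section do not depend on $\kappa$.

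\subsection{Scalar case.}\label{subscalar}

We build two disjoint, highly conducting networks which are interlaced at every scale around a line. A potential difference between them survives over about $\sqrt\kappa$ dyadic scales. Write $x=(x_1,x_2,z)$ and $r=r(x)=(x_1^2+x_2^2)^{1/2}$.

\subsubsection{The two networks.}

For $k,j\in\Z$ and $e\in\{\pm e_1,\pm e_2\}\subset\R^2$, define the vertex $p(k,j,e)=2^{-k}(e,j)$. The edges of level $k$ and their weights $\omega$ are the following straight segments:
\begin{itemize}
\item {\it hoops}, from $p(k,j,e)$ to $p(k,j,e')$ with $e'\perp e$, of weight $2^{-k-1}$;
\item {\it spokes}, from $p(k,j,e)$ to $p(k+1,2j+i,e)$ with $i\in\{-1,0,1\}$, of weight $2^{-k}(1-|i|/2)$.
\end{itemize}
They lie in $\{2^{-k-1}\le r\le2^{-k}\}$ and are $2^{-k}$-periodic in $z$. The union $\Gamma$ of all the edges is invariant under $x\mapsto2x$. The graph is in equilibrium:
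\begin{equation}\label{balance}
\sum_{q\sim p}\omega_{pq}(q-p)=0\qquad\text{at every vertex }p .
\end{equation}
Indeed, at $p(k,j,e)$ the two hoops contribute $-4^{-k}(e,0)$, and so do the three inward spokes. The outward spokes, one if $j$ is even and two if $j$ is odd, contribute $2\cdot4^{-k}(e,0)$.

The linear maps $T$ fixing the $z$-axis pointwise form an affine space of dimension $6$. For two points $x,x'$ of $\Gamma$, the equation $Tx=x'$ defines an affine subspace of codimension $3$. As $x$ and $x'$ run through two edges, these subspaces form a smooth two-parameter family, whose union is a null set. There are countably many edges, so $T\Gamma\cap\Gamma=\emptyset$ for almost every $T$. Fix such a $T$ very close to the rotation by $\pi/4$ about the axis. By dilation invariance, periodicity and compactness, there is $\epsilon_0\in(0,1/10)$ such that
\begin{equation}\label{sep}
\dist(x,\Gamma)\ge4\epsilon_0\,r(x)\qquad(x\in T\Gamma).
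\end{equation}

We thicken $\Gamma$ and $T\Gamma$ by averaging over linear maps. Let $v_1,v_2$ be independent and uniformly distributed in the ball $B(0,\delta)\subset\R^3$. Put $T_+=I$, $T_-=T$ and
\[
G_\pm x:=T_\pm(x+x_1v_1+x_2v_2).
\]
These random maps commute with dilations and with vertical translations. For $\delta$ small and fixed, they change $r$ and $z$ by at most $r/10$. The point $G_\pm x$ lies within $C\delta r$ of $T_\pm x$. Its probability density is at most $Cr^{-3}$, and it is at least $cr^{-3}$ on the ball $B(T_\pm x,cr)$.

Write $x_{pq}(t)=p+t(q-p)$, and define matrix valued measures $b_\pm$ by
\begin{equation}\label{defb}
\int b_\pm:\Phi=\EE\sum_{\text{edges }pq}\omega_{pq}\int_0^1\Phi(G_\pm x_{pq}(t)):\big(G_\pm(q-p)\otimes G_\pm(q-p)\big)\,dt .
\end{equation}

\begin{Lemma}\label{lemb}
The measures $b_\pm$ are bounded, symmetric, nonnegative and divergence-free matrix fields on $\R^3$. There is a function $\phi$ with $0\le\phi\le1$ and $|\nabla\phi|\le C/r$, equal to $1$ near $G_+\Gamma$ and to $0$ near $G_-\Gamma$ for all $v_1,v_2$. In particular $b_\pm\nabla\phi=0$. In $\{r<1/2\}$, both $b_\pm$ and $\phi$ are $1$-periodic in $z$.
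\end{Lemma}

\begin{proof}
An edge of level $k$ contributes a mass at most $C8^{-k}$, spread with a probability density at most $C8^k$. Each point receives contributions from boundedly many edges, so $b_\pm\in L^\infty$. For a test field $Z$ supported away from the axis, \eqref{balance} gives
\[
\int b_\pm:\nabla Z=\EE\sum_{\text{edges }pq}\omega_{pq}\big(Z(G_\pm q)-Z(G_\pm p)\big)\cdot G_\pm(q-p)=0 .
\]
The axis is removable, since $b_\pm$ is bounded and a cut-off at distance $t$ from the axis has a gradient of size $O(t)$ in $L^1_{loc}$. By \eqref{sep}, if $\delta$ is small we may take $\phi=\min\{1,(2-\dist(x,\Gamma)/(\epsilon_0r))_+\}$. Only edges of levels $k\geq0$ matter in $\{r<1/2\}$, which gives the periodicity.
\end{proof}

Our coefficient is $a=I+\kappa(b_++b_-)$, with $\kappa\ge1$.

\subsubsection{A Poincar\'e inequality on the networks.}

The fields $b_\pm$ are degenerate, so it is not evident that a function of small energy is nearly constant on each network. Define
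\[
Q_{k,j}(R)=\{2^{-k}/R<r<2^{-k}R,\ |z-2^{-k}j|<2^{-k}R\},\qquad m^\pm_{k,j}=\EE\,w\big(G_\pm p(k,j,e_1)\big).
\]
Thus $m_{k,j}^\pm$ is the average of a function $w$ over a small ellipsoid.

\begin{Lemma}\label{lempoin}
There is a constant $R\ge10$ with the following property. Let $Q_{k,j}=Q_{k,j}(R)$, $w\in H^1(Q_{k,j})$ and $D^\pm_{k,j}=\int_{Q_{k,j}}\nabla w\cdot b_\pm\nabla w$. Then
\begin{align}
\EE|w(G_\pm x)-m^\pm_{k,j}|^2&\le C2^kD^\pm_{k,j}\qquad\big(x\in\Gamma\cap Q_{k,j}(4)\big),\label{P1}\\
|m^\pm_{k,j+1}-m^\pm_{k,j}|^2+\sum_{i=0,1}|m^\pm_{k+1,2j+i}-m^\pm_{k,j}|^2&\le C2^kD^\pm_{k,j},\label{P2}\\
\int_{Q_{k,j}(3)}(\tr b_\pm)\,|w-m^\pm_{k,j}|^2&\le C4^{-k}D^\pm_{k,j}.\label{P3}
\end{align}
\end{Lemma}

\begin{proof}
By density we may assume that $w$ is smooth. We omit the signs and put $p=p(k,j,e_1)$, $p'=p(k,j,e_2)$. Two vertically adjacent vertices of the same level have a common neighbor of the next level. Hence every $x\in\Gamma\cap Q_{k,j}(4)$ is joined to $p$ by a path of at most $C$ edges, whose levels are within $C$ of $k$. Choose $R$ so that the images of these paths under $G$ lie in $Q_{k,j}$. Their weights are at least $c2^{-k}$. The Cauchy--Schwarz inequality along the path and \eqref{defb} give
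\begin{equation}\label{path}
\EE|w(Gx)-w(Gp)|^2\le C2^kD_{k,j}.
\end{equation}
Now $w(Gp)$ depends only on $v_1$, and $w(Gp')$ only on $v_2$. By independence,
\[
\operatorname{Var}w(Gp)\le\EE|w(Gp')-w(Gp)|^2\le C2^kD_{k,j}.
\]
Together with \eqref{path}, this proves \eqref{P1}. Applying \eqref{P1} at vertices gives \eqref{P2}. Finally, only points of $\Gamma\cap Q_{k,j}(4)$ contribute to the left side of \eqref{P3}. They lie on boundedly many edges, each with $\omega_{pq}|G(q-p)|^2\le C8^{-k}$. So \eqref{P3} follows from \eqref{defb} and \eqref{P1}.
\end{proof}

\subsubsection{Persistence of the potential difference.}

Fix $k_0$ with $2^{-k_0}R\le1/2$, and put $\rho=2^{-k_0}/R$. From now on, $w$ is the function that minimizes the energy per period among the $H^1$ functions on $\{r<1/2\}$ which are $1$-periodic in $z$ and equal to $\phi$ for $r\ge\rho$. Then $Lw=0$ in $\{r<\rho\}$, and $0\le w\le1$ by truncation. For $k\ge k_0$ define
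\[
W_k=\{2^{-k}/R<r<2^{-k}R,\ 0<z<1\},\qquad e_k=\E(w;W_k),
\]
\[
E_k=\E\big(w;\{r<2^{-k}R,\ 0<z<1\}\big),\qquad \alpha_{k,j}=m^+_{k,j}-m^-_{k,j},\qquad A_k^2=2^{-k}\sum_{j=0}^{2^k-1}\alpha_{k,j}^2 .
\]
Bounded overlap and the ordinary Poincar\'e inequality in $Q_{k,j}$ give
\begin{equation}\label{sums}
\sum_{j=0}^{2^k-1}D_{k,j}^\pm\le\frac{Ce_k}\kappa,\qquad A_k^2\le C\int_{W_k}|\nabla w|^2 .
\end{equation}

\begin{Proposition}\label{propseq}
There is a constant $C_0\ge1$ such that
\begin{align}
&\textstyle\sum_{j\ge k}e_j\le C_0E_k,\qquad|A_{k+1}-A_k|^2\le C_0e_k/\kappa&&(k\ge k_0),\label{S1}\\
&A_{k_0}=1,\qquad E_{k_0}\le C_0\sqrt\kappa,\label{S2}\\
&E_k\le C_0\big(\sqrt\kappa\,A_k^2+e_k\big)&&(k\ge k_0+C_0).\label{S3}
\end{align}
\end{Proposition}

\begin{proof}
The first inequality in \eqref{S1} holds because the sets $W_j$ have bounded overlap. For the second, note that $A_k$ is the $L^2(0,1)$ norm of the step function equal to $\alpha_{k,j}$ on $2^{-k}[j,j+1)$, and use \eqref{P2} and \eqref{sums}.

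Put $\sigma=\kappa^{-1/2}$. For $t>0$, the function $\eta_t(r)=\min\{1,(r/t)^\sigma\}$ satisfies
\begin{equation}\label{eta}
\int_0^{R^2t}\Big(\frac{\eta_t^2}{r^2}+\kappa|\eta_t'|^2\Big)r\,dr\le C\sqrt\kappa .
\end{equation}
Since $w=\phi$ in $W_{k_0}$, we have $\alpha_{k_0,j}=1$. Comparing $w$ with $\eta_\rho\phi$, and using $b_\pm\nabla\phi=0$ and \eqref{eta}, we obtain \eqref{S2}.

Now let $2^{1-k}\le\rho$. Let $m^\pm(z)$ be the piecewise linear function with $m^\pm(2^{-k}j)=m^\pm_{k,j}$, and let $\alpha(z)=m^+(z)-m^-(z)$. By convexity, \eqref{P2} and \eqref{sums},
\[
\int_0^1\alpha^2\,dz\le A_k^2,\qquad\int_0^1|\partial_zm^\pm|^2\,dz\le C4^ke_k/\kappa .
\]
Define $V=m^-(z)+\eta(r)\phi(x)\alpha(z)$, where $\eta=\eta_{2^{-k}}$. Because $b_\pm\nabla\phi=0$,
\[
\nabla V\cdot a\nabla V\le C\kappa\big(|\partial_zm^+|^2+|\partial_zm^-|^2\big)+C\alpha^2\Big(\frac{\eta^2}{r^2}+\kappa|\eta'|^2\Big).
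\]
So the energy per period of $V$ in $\{r<2^{1-k}\}$ is at most $C(e_k+\sqrt\kappa A_k^2)$.

We join $V$ to $w$ across the shell $S=\{2^{-k}<r<2^{1-k},\ 0<z<1\}$. There $V$ lies between $m^-(z)$ and $m^+(z)$, and it equals $m^\pm(z)$ wherever $b_\pm\ne0$. The part of $S$ with $2^kz\in[j,j+1]$ is contained in $Q_{k,j}(3)$. Hence \eqref{P2}, \eqref{P3} and the ordinary Poincar\'e inequality give
\[
4^k\int_S\big(1+\kappa\tr(b_++b_-)\big)|w-V|^2\le Ce_k .
\]
Let $\chi(r)$ vanish for $r\le2^{-k}$ and equal $1$ for $r\ge2^{1-k}$, with $0\le\chi\le1$ and $|\chi'|\le C2^k$. The function $\chi w+(1-\chi)V$ is an admissible competitor, and its energy in $\{r<2^{1-k}\}$ is at most $C(e_k+\sqrt\kappa A_k^2)$. By minimality the same bound holds for $w$. The remaining part of $E_k$ is at most $e_k$. This proves \eqref{S3}.
\end{proof}

The next lemma is a statement about sequences only. Its proof is given in the appendix.

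\begin{Lemma}\label{lemprop}
Let nonnegative sequences $A_k,e_k,E_k$ satisfy \eqref{S1}--\eqref{S3}. Assume $\sqrt\kappa\ge256C_0^5$, and put $n=\lfloor\sqrt\kappa/(8C_0^3)\rfloor$. Then there are integers $k_0<k_1<\cdots$ such that
\begin{equation}\label{ki}
k_{i+1}-k_i\ge n/2,\qquad A_{k_i}\ge2^{-i},\qquad E_{k_i}\le2C_0\sqrt\kappa\,A_{k_i}^2 .
\end{equation}
\end{Lemma}

\begin{proof}[Proof of theorem \ref{thmsharp} in the scalar case]
Choose the cut-off $\chi$ supported in $\{r<\rho\}$ and equal to $1$ on $\{r\le\rho/2,\ -1\le z\le2\}$. Suppose that $\nabla(\chi w)\in L^p$ with $p>2$. By \eqref{sums}, \eqref{ki} and H\"older's inequality, for all large $i$,
\[
4^{-i}\le C\int_{W_{k_i}}|\nabla w|^2\le C\|\nabla(\chi w)\|_{L^p}^2\,4^{-k_i(1-2/p)} .
\]
Since $k_i\ge in/2$, this forces $1-2/p\le2/n$. Hence $p\le2+C\kappa^{-1/2}$.
\end{proof}

\subsection{Tensorial case.}

In elasticity the mechanism already exists in the plane. We use three rigid wedges tied together by fibers, which resist stretching but not shear.

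\subsubsection{The reinforcement.}

Let $\xi_1,\xi_2,\xi_3$ be unit vectors at angles of $2\pi/3$ to each other, and let $\tau_i=\xi_i^\perp$. At a point $x$, let $X\ge Y$ be the two largest of the numbers $\xi_i\cdot x$. Define
\[
\Psi=\tfrac{255}{128}X^4+(Y+X/4)_+^4+(Y-X/4)_+^4 .
\]
Where $Y>X/4$, we have $\Psi=2X^4+\frac34X^2Y^2+2Y^4$. This is symmetric in $X$ and $Y$, so $\Psi$ is a single polynomial across each ray $X=Y$. On the rays where the two smaller numbers coincide we have $Y=-X/2$, so that $\Psi=\frac{255}{128}X^4$ nearby. Thus $\Psi$ is $C^3$, piecewise polynomial, homogeneous of degree $4$, and invariant under the rotation $O$ by $2\pi/3$.

With $\partial^\perp=(-\partial_2,\partial_1)$, put
\[
B_{ijkl}=\tfrac1{24}\partial^\perp_i\partial^\perp_j\partial^\perp_k\partial^\perp_l\Psi .
\]
This tensor is bounded, totally symmetric, divergence-free and homogeneous of degree $0$. In the sector where $X=\xi_i\cdot x$ and $Y=\xi_j\cdot x$, write $\tau^\pm=\tau_j\pm\tau_i/4$. There
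\begin{equation}\label{Bform}
B=\tfrac{255}{128}\tau_i^{\otimes4}+1_{\{Y>-X/4\}}(\tau^+)^{\otimes4}+1_{\{Y>X/4\}}(\tau^-)^{\otimes4}.
\end{equation}
So $B\ge0$. On the three wedges $\{Y>X/4\}$ it is positive definite on symmetric matrices, because three distinct directions occur. Our coefficient is $\CC=\mathrm{Id}+\kappa B$.

\subsubsection{A homogeneous solution of small degree.}

We look for $w=r^\alpha U(\theta)$ in polar coordinates. If $\odot$ denotes the symmetrized tensor product, then
\[
\ve(w)=r^{\alpha-1}(\sD+\alpha\sR)U,\qquad\sD U:=e_\theta\odot U',\qquad\sR U:=e_r\odot U .
\]
For matrix fields on the unit circle put $\langle\sigma,\sigma'\rangle=\int_{S^1}\sigma:\CC:\sigma'$, with associated norm $\|\cdot\|$. Let $\mathcal H$ be the space of $U\in H^1(S^1;\R^2)$ with $U(Ox)=OU(x)$. Let $\mathcal H_0$ be its subspace defined by $U(\xi_1)\cdot\tau_1=0$.

\begin{Lemma}\label{lemelast}
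There is $C_1$ such that $\|\sR W\|\le C_1\|\sD W\|$ for all $W\in\mathcal H_0$. There is $\Phi\in\mathcal H\setminus\mathcal H_0$, independent of $\kappa$, which is a nonzero constant on each wedge and satisfies $B:\sD\Phi=0$.
\end{Lemma}

\begin{proof}
Elements of $\mathcal H$ have mean zero, and $|\sD W|^2\ge|W'|^2/2$. Hence $\int|\sR W|^2\le2\int|\sD W|^2$. It remains to bound $\int\sR W:B:\sR W$ by a multiple of $\mathcal D:=\int\sD W:B:\sD W$.

Since $e_\theta\cdot\xi^\perp=e_r\cdot\xi$, formula \eqref{Bform} gives, on the unit circle,
\[
\sD W:B:\sD W\ge X^2(W'\cdot\tau_i)^2+(Y+X/4)_+^2(W'\cdot\tau^+)^2,\qquad X\ge\tfrac12 .
\]
By equivariance, $W(\xi_i)\cdot\tau_i=0$ for each $i$. Therefore $|W\cdot\tau_i|^2\le C\mathcal D$ on the closed arc where $\xi_i\cdot x$ is the largest number. At the points where $X=Y$, two independent components are controlled, so $|W|^2\le C\mathcal D$ there.

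Parametrize an arc on which $-X/4<Y<X$ by arclength $t\in(0,t_1)$, with $X=Y$ at $t_1$. Then $Y+X/4\ge ct$. Apply Hardy's inequality
\[
\int_0^{t_1}g^2\le2t_1g(t_1)^2+4\int_0^{t_1}t^2|g'|^2
\]
to $g=W\cdot\tau^+$. As $\tau_i$ and $\tau^+$ form a basis, we obtain $\int_{\{Y>-X/4\}}|W|^2\le C\mathcal D$. Elsewhere only the first term of \eqref{Bform} is present, and it involves only $W\cdot\tau_i$. This proves the first claim.

On the arc where $Y\ge-X/4$ and the two largest numbers have indices $i$ and $j$, let $\Phi$ be the constant vector with $\Phi\cdot\tau_i=\Phi\cdot\tau_j=1$. On the three remaining arcs, interpolate linearly in $\theta$. On the remaining arc around $\xi_i$ we have $\Phi\cdot\tau_i=1$, and $B$ is a multiple of $\tau_i^{\otimes4}$. So $\Phi$ has the required properties.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmsharp} in the tensorial case]
Define
\[
\mathfrak a_\alpha(U,V)=\langle(\sD+\alpha\sR)U,(\sD-\alpha\sR)V\rangle .
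\]
For $0\le\alpha\le1/(2C_1)$, lemma \ref{lemelast} gives $\mathfrak a_\alpha(W,W)\ge\frac34\|\sD W\|^2$ on $\mathcal H_0$. By the Lax--Milgram theorem there is a unique $W_\alpha\in\mathcal H_0$, continuous in $\alpha$, such that $U_\alpha=\Phi+W_\alpha$ satisfies $\mathfrak a_\alpha(U_\alpha,V)=0$ for all $V\in\mathcal H_0$. Since $\|\sD\Phi\|\le C$ and $\|\sR\Phi\|\le C\sqrt\kappa$,
\begin{equation}\label{Wbound}
\|\sR W_\alpha\|\le C_1\|\sD W_\alpha\|\le C(1+\alpha\sqrt\kappa).
\end{equation}
Let $S(\alpha)=\mathfrak a_\alpha(U_\alpha,\Phi)$. Then $S(0)=\|\sD U_0\|^2>0$. We show that $S$ changes sign.

Put $\sigma=(\sD+\alpha\sR)U_\alpha$. Testing with $W_\alpha$ gives $\langle\sigma,\sD W_\alpha\rangle=\alpha\langle\sigma,\sR W_\alpha\rangle$, and therefore
\begin{equation}\label{Sid}
S(\alpha)+\|\sigma\|^2=2\langle\sigma,\sD\Phi+\alpha\sR W_\alpha\rangle .
\end{equation}
Take $\alpha=K/\sqrt\kappa$. By \eqref{Wbound}, $\|\sD\Phi+\alpha\sR W_\alpha\|\le C_2$ as soon as $\kappa$ is large in terms of $K$, with $C_2$ independent of $K$. The rest of $\sigma$ is $\sD W_\alpha+\alpha\sR\Phi$, whose $e_r\otimes e_r$ component is $\alpha\,\Phi\cdot e_r$. On the wedges, $\CC\ge c\kappa$ and $\Phi$ is a nonzero constant. Hence $\|\sigma\|\ge cK-C_2$. Fix $K$ so large that $cK>3C_2$. Then \eqref{Sid} gives $S(K/\sqrt\kappa)<0$.

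Thus $S(\alpha)=0$ for some $\alpha\in(0,K/\sqrt\kappa)$, and then $\mathfrak a_\alpha(U_\alpha,V)=0$ for all $V\in\mathcal H$. Averaging over the powers of $O$ extends this to all $V\in H^1(S^1;\R^2)$. Let $w=r^\alpha U_\alpha$, which is in $H^1_{loc}(\R^2)$ because $\alpha>0$. For a test field $v$ supported away from the origin, integration by parts in $r$ gives
\[
\int\ve(w):\CC:\ve(v)\,dx=\mathfrak a_\alpha(U_\alpha,V)=0,\qquad V(\theta)=\int_0^\infty r^{\alpha-1}v(r,\theta)\,dr .
\]
A point has zero capacity, so $Lw=0$ in $\R^2$. Finally $U_\alpha\ne0$, so $\nabla w\notin L^p$ near the origin when $p\ge2/(1-\alpha)$.
\end{proof}

\begin{Corollary}
Let $d\ge2$ and let $\Omega$ be of class $C^2$. There is a bounded, uniformly elliptic, divergence-free elasticity tensor for which both \eqref{I} and \eqref{II} fail.
\end{Corollary}

\begin{proof}
Let $L_t:H^2\cap H^1_0\to L^2$ be the operator with coefficient $\mathrm{Id}+tB$, positioned in $\Omega$ as above. The Lam\'e operator $L_0$ is an isomorphism \cite[Section 6.3]{Cia}. By theorem \ref{thmsharp}, $L_\kappa$ is not an isomorphism for large $\kappa$. Let $t_*>0$ be the smallest $t$ for which $L_t$ is not one. A norm limit of isomorphisms which is bounded below is an isomorphism, so $L_{t_*}$ is not bounded below. Thus \eqref{II} fails, and \eqref{I} fails by remark \ref{remdual}.
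\end{proof}

\section{Application to finite elements on arbitrary meshes}\label{secmesh}

A point singularity can be resolved by grading the mesh. The solution of subsection \ref{subscalar} oscillates at every scale along a line, and no mesh resolves it efficiently.

\begin{Theorem}\label{thmmesh}
Let $d\ge3$, let $\Lambda$ be large, and let $u$ be the scalar solution constructed for theorem \ref{thmsharp}. Suppose that $\Omega$ is covered by $N$ convex cells with disjoint interiors, and that the vector field $\zeta$ is a polynomial of degree at most $\ell$ on each cell. Then
\[
\|\nabla u-\zeta\|_{L^2(\Omega)}\ge c\,\big(N(\ell+1)\big)^{-C\Lambda^{-1/2}},
\]
where $C$ is an absolute constant and $c>0$ does not depend on the cells, on $\ell$ or on $\zeta$.
\end{Theorem}

\begin{Remark}
On a convex polyhedron, corollary \ref{corfem} gives the error $O(N^{-c_\Omega\Lambda^{-1/2}/d})$ for linear elements on quasi-uniform meshes. So the best worst-case exponent is of order $\Lambda^{-1/2}$. For divergence-free coefficients $F(x)=x$, and the space $V_h^F$ is piecewise polynomial, as are the usual spaces built from harmonic coordinates. The lower bound therefore applies to them. In particular, the exponent in theorem \ref{thmgen} cannot be independent of the contrast.
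\end{Remark}

\begin{proof}
We work in the coordinates of subsection \ref{subscalar}, with $d=3$. For $d>3$, take the cut-off equal to $1$ also on a unit cube in the additional variables, and integrate over that cube.

The square $|x_1|+|x_2|=1$ crosses its rotation by $\pi/4$ transversally, and $T$ is close to this rotation. Hence some vertical line meets hoops of level $0$ of both $\Gamma$ and $T\Gamma$. So there are $y_*\in\R^2$ and $0=z_+<z_-<1$ such that
\[
x_j^\pm:=2^{-k}(y_*,z_\pm+j)\in T_\pm\Gamma\qquad\text{for all }k,j .
\]
Let $k=k_i$ with $i\ge1$. For large $\kappa$, the cut-off equals $1$ at all points used below. For a shift $y$ in the ball $B_k=B(0,c2^{-k})\subset\R^3$, put
\[
\epsilon_j(y)=|w(x_j^++y)-m^+_{k,j}|+|w(x_j^-+y)-m^-_{k,j}|+|w(x_{j+1}^++y)-m^+_{k,j}| .
\]
By \eqref{P1} and the lower bound on the density of $G_\pm x$, the average of $\epsilon_j^2$ over $B_k$ is at most $C2^k(D^+_{k,j}+D^-_{k,j})$.

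Let $I_j$, $0\le j<2^k$, be the vertical segment from $x_j^++y$ to $x_{j+1}^++y$, and put $\mathcal N=N(\ell+1)$. For almost every $y$, the union of these segments splits into at most $\mathcal N$ intervals on which the vertical component $\zeta_3$ does not change sign. So $\zeta_3$ changes sign on at most $\mathcal N$ of the segments. For these we use $|\alpha_{k,j}|\le1$.

Consider any other segment. The point $x_j^-+y$ divides it into two parts, over which the integrals of $\partial_zw$ are $-\alpha_{k,j}$ and $\alpha_{k,j}$, up to errors at most $\epsilon_j$. The integrals of $\zeta_3$ over the two parts cannot have opposite signs. Therefore
\[
|\alpha_{k,j}|\le\int_{I_j}|\partial_zw-\zeta_3|\,dz+\epsilon_j .
\]
Square this inequality, sum over $j$ and average over $y$. With \eqref{sums} we obtain
\[
A_k^2\le2^{-k}\mathcal N+C\|\nabla u-\zeta\|_{L^2}^2+Ce_k/\kappa .
\]
Since $e_k\le E_k$, \eqref{ki} shows that the last term is at most $A_k^2/4$ for large $\kappa$. Let $i\geq1$ be the least integer with $2^{in/4}\ge4\mathcal N$. As $k_i\ge in/2$ and $n\ge8$, the first term is at most $4^{-i}/4\le A_k^2/4$. We conclude that $\|\nabla u-\zeta\|_{L^2}\ge c2^{-i}\ge c\,\mathcal N^{-4/n}$, and $n$ is comparable to $\sqrt\Lambda$.
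\end{proof}

\section{Relations with homogenization theory and other works}\label{secrel}

\paragraph{The number of cell problems.}
The spaces of \cite[Section 3]{BO} achieve the error $O(h)$ for all coefficients by solving $O(h^{-d})$ global problems. Later methods reach the same accuracy by local computations, with patches or local dimensions that grow logarithmically \cite{BL,MP}; see \cite{HMP} for recent rates. Ye \cite{Ye} proved that constructions which use only a bounded patch of the coefficient, and boundedly many functions per cell, cannot converge uniformly. Our results concern the other option proposed in \cite{OZ,BO}, a fixed number of global problems. Computations had suggested that the Cordes condition is not needed in practice; see the discussion in \cite{AH}. Theorem \ref{thmgen} shows that it is not needed for algebraic convergence. Theorem \ref{thmmesh} shows that the rate $O(h)$ is lost without it.

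\paragraph{Regularity theory.}
That an isomorphism persists on nearby spaces of an interpolation scale is a principle of \v{S}ne\u{\i}berg \cite{Sne}. Theorem \ref{thmfrac} applies this idea directly, with a conjugation argument like that of Combes and Thomas \cite{CT}. The evenness of $q$ is what gives $\Lambda^{-1/2}$ rather than $\Lambda^{-1}$. Measuring regularity relative to corrected linear functions goes back to Avellaneda and Lin \cite{AL}; see also \cite{GNO}. Those works rely on closeness to a homogenized operator. Theorem \ref{thmgen} makes no such assumption, and obtains decay only on average over the domain.

\paragraph{Earlier counterexamples.}
Meyers' planar example \cite{Mey} has a singularity of degree $\Lambda^{-1/2}$, and it is the model for section \ref{secsharp}. Its coefficient is not divergence-free, and no planar scalar example can be, by \eqref{cordes}. Irregular solutions of non-divergence form equations in dimension three were constructed by Safonov \cite{Saf}. Recently Le, Sun and Tran \cite{LST} showed that even the $W^{1,1}$ estimate fails for such equations. Their construction cannot be carried out with divergence-free coefficients, for which the energy estimate holds. Section \ref{seccordes} uses the laminate method of \cite{CFM,AFS}, and its three-step cycle is of the same kind as that in \cite{LST}. The additional difficulty here is that the coefficient must be laminated together with the Hessian, so as to stay divergence-free and close to the Cordes set.

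\paragraph{Other related works.}
Interpenetrating conductors are a classical source of multi-continuum limits in high contrast homogenization \cite{MK,CS}. Condition \eqref{balance} is the equilibrium condition of Tutte's embeddings \cite{Tut}. In subsection \ref{subscalar} these two ideas are combined at infinitely many scales with a fixed contrast.

\section{Conclusions}

We have obtained the following results.
\begin{itemize}
\item The inequalities conjectured in \cite{BO} fail for scalar equations when $d\ge3$ and for elasticity when $d\ge2$. In the scalar case the Cordes threshold is optimal (theorems \ref{thmcordes} and \ref{thmsharp}).
\item In these cases, the regularity guaranteed by divergence-free coefficients is $H^{1+s}$ with $s$ of exact order $\Lambda^{-1/2}$ (theorems \ref{thmfrac} and \ref{thmsharp}). For scalar equations this is also the order of the best finite element exponent on any mesh (theorem \ref{thmmesh}).
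\item For general coefficients, non-degenerate harmonic coordinates or displacements give a conforming method with an algebraic rate (theorem \ref{thmgen}).
\end{itemize}
We have not determined the best constant in front of $\Lambda^{-1/2}$, nor treated the borderline case $\beta_a=1$. The exponent in theorem \ref{thmgen} is obtained by compactness and is not explicit.

\section{Appendix}

\subsection{Proof of lemma \ref{lemprop}}

By \eqref{S2}, the last two inequalities in \eqref{ki} hold for $i=0$. Suppose that they hold at $k=k_i$. For $k<j\le k+n$, the Cauchy--Schwarz inequality and \eqref{S1} give
\[
|A_j-A_k|^2\le\frac{nC_0}\kappa\sum_{l\ge k}e_l\le\frac{nC_0^2E_k}\kappa\le\frac{2nC_0^3}{\sqrt\kappa}A_k^2\le\frac{A_k^2}4 .
\]
Thus $A_j\ge A_k/2$ throughout this range. The interval $(k+n/2,k+n]$ contains at least $n/2$ integers, and $n\ge\sqrt\kappa/(16C_0^3)$. By \eqref{S1}, one of these integers $j$ satisfies
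\[
e_j\le\frac{2C_0E_k}n\le64C_0^5A_k^2\le256C_0^5A_j^2\le\sqrt\kappa\,A_j^2 .
\]
Since $n/2\ge C_0$, inequality \eqref{S3} applies at $j$ and yields $E_j\le2C_0\sqrt\kappa A_j^2$. We set $k_{i+1}=j$, which completes the induction. \qed

\begin{thebibliography}{99}

\bibitem{AH} A.~Abdulle and P.~Henning. Multiscale methods for wave problems in heterogeneous media. arXiv:1605.07922, 2016.

\bibitem{AFS} K.~Astala, D.~Faraco, and L.~Sz\'ekelyhidi. Convex integration and the $L^p$ theory of elliptic equations. {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 7:1--50, 2008.

\bibitem{AL} M.~Avellaneda and F.-H. Lin. Compactness methods in the theory of homogenization. {\em Comm. Pure Appl. Math.}, 40:803--847, 1987.

\bibitem{BCO} I.~Babu\v{s}ka, G.~Caloz, and J.~E. Osborn. Special finite element methods for a class of second order elliptic problems with rough coefficients. {\em SIAM J. Numer. Anal.}, 31:945--981, 1994.

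\bibitem{BL} I.~Babu\v{s}ka and R.~Lipton. Optimal local approximation spaces for generalized finite element methods with application to multiscale problems. {\em Multiscale Model. Simul.}, 9:373--406, 2011.

\bibitem{BaO} I.~Babu\v{s}ka and J.~E. Osborn. Can a finite element method perform arbitrarily badly? {\em Math. Comp.}, 69:443--462, 2000.

\bibitem{BO} L.~Berlyand and H.~Owhadi. Flux norm approach to finite dimensional homogenization approximations with non-separated scales and high contrast. {\em Arch. Ration. Mech. Anal.}, 198:677--721, 2010. arXiv:0901.1463.

\bibitem{CS} M.~Camar-Eddine and P.~Seppecher. Closure of the set of diffusion functionals with respect to the Mosco-convergence. {\em Math. Models Methods Appl. Sci.}, 12:1153--1176, 2002.

\bibitem{Cia} P.~G. Ciarlet. {\em Mathematical Elasticity, Volume I}. North-Holland, 1988.

\bibitem{CT} J.~M. Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. {\em Comm. Math. Phys.}, 34:251--270, 1973.

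\bibitem{CFM} S.~Conti, D.~Faraco, and F.~Maggi. A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions. {\em Arch. Ration. Mech. Anal.}, 175:287--300, 2005.

\bibitem{GNO} A.~Gloria, S.~Neukamm, and F.~Otto. A regularity theory for random elliptic operators. {\em Milan J. Math.}, 88:99--170, 2020.

\bibitem{Gri} P.~Grisvard. {\em Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.

\bibitem{Gro} K.~Gr\"oger. A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations. {\em Math. Ann.}, 283:679--687, 1989.

\bibitem{HMP} M.~Hauck, C.~Ma, and D.~Peterseim. Local approximation of $A$-harmonic functions and the super-localization conjecture. arXiv:2610.25230, 2026.

\bibitem{HMW} R.~Herzog, C.~Meyer, and G.~Wachsmuth. Integrability of displacement and stresses in linear and nonlinear elasticity with mixed boundary conditions. {\em J. Math. Anal. Appl.}, 382:802--813, 2011.

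\bibitem{LST} N.~Q. Le, Q.~Sun, and H.~V. Tran. Unbounded variation solutions for uniformly elliptic equations in nondivergence form in dimension three. arXiv:2608.13380, 2026.

\bibitem{MP} A.~M{\aa}lqvist and D.~Peterseim. Localization of elliptic multiscale problems. {\em Math. Comp.}, 83:2583--2603, 2014.

\bibitem{MK} V.~A. Marchenko and E.~Ya. Khruslov. {\em Homogenization of Partial Differential Equations}. Birkh\"auser, 2006.

\bibitem{MPS} A.~Maugeri, D.~K. Palagachev, and L.~G. Softova. {\em Elliptic and Parabolic Equations with Discontinuous Coefficients}. Wiley-VCH, 2000.

\bibitem{MB} J.~M. Melenk and I.~Babu\v{s}ka. The partition of unity finite element method: basic theory and applications. {\em Comput. Methods Appl. Mech. Engrg.}, 139:289--314, 1996.

\bibitem{Mey} N.~G. Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. {\em Ann. Scuola Norm. Sup. Pisa (3)}, 17:189--206, 1963.

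\bibitem{Mur} F.~Murat. Compacit\'e par compensation. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 5:489--507, 1978.

\bibitem{OZ} H.~Owhadi and L.~Zhang. Metric-based upscaling. {\em Comm. Pure Appl. Math.}, 60:675--723, 2007.

\bibitem{Saf} M.~V. Safonov. Unimprovability of estimates of H\"older constants for solutions of linear elliptic equations with measurable coefficients. {\em Math. USSR-Sb.}, 60:269--281, 1988.

\bibitem{Sne} I.~Ya. \v{S}ne\u{\i}berg. Spectral properties of linear operators in interpolation families of Banach spaces. {\em Mat. Issled.}, 9:214--229, 1974.

\bibitem{Tut} W.~T. Tutte. How to draw a graph. {\em Proc. London Math. Soc. (3)}, 13:743--767, 1963.

\bibitem{Vol} A.~Volberg. Matrix $A_p$ weights via $S$-functions. {\em J. Amer. Math. Soc.}, 10:445--466, 1997.

\bibitem{Ye} C.~Ye. An order-one lower bound on the error of scalable generalized multiscale finite element space constructions. arXiv:2607.13888, 2026.

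\end{thebibliography}
\end{document}
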